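\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\KSub}{\mathrm{KSub}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\andthen}{\mathbin{\&}}
\newcommand{\effect}[1]{\mathfrak{E}(#1)}
\newcommand{\dagKaroubi}[1]{\mathcal{K}^{\dag}(#1)}
\newcommand{\downset}{\mathop{\downarrow}\!}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Gleason's theorem without boundedness]{Foulis Semigroups, Dagger
Kernel Categories \\ and Gleason's Theorem without Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum logic, Gleason's theorem, group-valued measure,
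AW*-algebra, Foulis semigroup, dagger kernel category}

\begin{abstract}
This paper studies finitely additive measures on the projections of an
AW*-algebra, in the language of the dagger Karoubi envelope of its Foulis semigroup.
For properly infinite algebras, such as the operators on an
infinite-dimensional Hilbert space, every measure with values in an
abelian group is shown to extend uniquely to an additive map on the
self-adjoint elements. This is Gleason's theorem without positivity,
boundedness or continuity, and it determines the universal group of the
projection lattice. The same method describes the bounded real measures
on any AW*-algebra without type $\mathrm{I}_2$ summand: each is the sum
of a linear functional and a functional of the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{IntroSec}

Jacobs~\cite{Jacobs10} has shown that the dagger Karoubi envelope turns
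a Foulis semigroup into a dagger kernel category. The projections of the
semigroup then become objects, and their orthomodular lattice becomes a
family of lattices, connected by direct and inverse images. The present
paper uses this language for a topic that does not occur
in~\cite{Jacobs10}, namely measures. Rather than examining one measure
on one lattice, we compare its restrictions along different dagger monos
with a common domain.

A measure assigns to each projection an element of an abelian group,
additively on orthogonal pairs. The Mackey--Gleason problem asks whether
such a measure comes from an additive map on operators. After
Gleason~\cite{Gleason57}, Christensen~\cite{Christensen82} and
Yeadon~\cite{Yeadon84}, Bunce and Wright~\cite{BunceW92,BunceW94}
answered this positively for \emph{bounded} measures on \emph{von
Neumann} algebras without type $\mathrm{I}_2$ summand. Each of the two
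emphasised restrictions leaves a problem behind.
\begin{enumerate}[$\bullet$]
\item Without boundedness one is asking for the universal group, in the
  sense of Foulis and Bennett~\cite{FoulisB94}, of the projection
  lattice. For an infinite-dimensional Hilbert space the natural
  candidate is the group of self-adjoint operators. The strongest result
  that we know of is due to Harding, Jager and Smith~\cite{HardingJS05}:
  there are no non-zero measures with values in a finite abelian group,
  and the universal group is divisible.

\item For AW*-algebras the problem was taken up by
  Hamhalter~\cite{Hamhalter15}, who solved it for homogeneous algebras
  of finite type~I and left the general case open.
\end{enumerate}

\noindent We obtain the following results.
\begin{enumerate}[(1)]
\item Given five dagger monos with a common domain and orthogonal
  images, the restrictions of a measure along any two of them differ by
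  an additive map on operators (Theorem~\ref{TransportThm}).

\item On a properly infinite AW*-algebra every group-valued measure
  extends uniquely to an additive map on the self-adjoint elements
  (Theorem~\ref{InfiniteThm}). In particular, the universal group of the
  lattice of closed subspaces of an infinite-dimensional real or complex
  Hilbert space is the group of bounded self-adjoint operators.

\item On an AW*-algebra without type $\mathrm{I}_2$ summand, the bounded
  real measures are precisely the sums of a bounded linear functional
  and a bounded functional of the centre-valued dimension
  (Theorem~\ref{BoundedThm}).
\end{enumerate}

\noindent Point~(2) is false for complex matrix algebras, see
Example~\ref{CurvatureEx}. Point~(3) shows that the dimension function
is the only possible obstruction to the Mackey--Gleason property of
these AW*-algebras. Whether that function is itself linear is
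Kaplansky's quasitrace problem (see~\cite{Haagerup14}). We do not
address that problem, and our results do not depend on its answer.

Several ingredients are borrowed. Dilating effects to projections with
the help of spare copies of the space already occurs in Christensen's
proof. There the copies are chosen to have small measure, which requires
a bound. His method may well extend to bounded measures on properly
infinite AW*-algebras; what is new in~(2) is that no bound is needed,
because the contribution of the spare copies is cancelled exactly
(Lemma~\ref{ExchangeLem}). That additivity on effects easily gives
linearity is the observation behind Busch's version of Gleason's
theorem~\cite{Busch03}. The step from~(1) to~(2) is an Eilenberg
swindle, as used for infinite sum rings in $K$-theory~\cite{Wagoner72}.
The step from~(1) to~(3) uses a fixed point theorem of Bader, Gelander
and Monod~\cite{BaderGM12}.

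Section~\ref{PrelimSec} collects what we need about AW*-algebras and
their dagger kernel categories. Section~\ref{MonoSec} proves~(1) and
looks at finite-dimensional Hilbert spaces. Next,
Section~\ref{GleasonSec} derives~(2) and~(3), and
Section~\ref{ConclusionSec} lists some remaining questions.

\section{AW*-algebras and dagger kernel categories}\label{PrelimSec}

An AW*-algebra $A$ is a unital C*-algebra in which the right annihilator
of each subset is generated by a projection. We write $x^\dag$ for the
adjoint of $x\in A$. The \emph{support} of $x$ is the least projection
$c$ with $xc=x$; it satisfies $xy=0$ iff $cy=0$. The \emph{image} of $x$
is the support of $x^\dag$. Murray--von Neumann equivalence and
subequivalence are written as $\sim$ and $\precsim$. The following facts
are standard, see~\cite{Berberian72}.
\begin{enumerate}[({A}1)]
\item The projections form a complete orthomodular lattice, and
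  $xp_i=0$ for all $i$ implies $x\bigvee_i p_i=0$. Each corner $eAe$ is
  an AW*-algebra. A self-adjoint element commutes with its support. The
  self-adjoint part of the unit ball is the closed convex hull of the
  elements $2p-1$, for projections $p$.

\item Each $x$ has a polar decomposition $x=w\sqrt{x^\dag x}$, where
  $w^\dag w$ is the support and $ww^\dag$ is the image of $x$.

\item If $p\precsim q\precsim p$ then $p\sim q$. For any $p,q$ there is
  a central projection $z$ with $zq\precsim zp$ and
  $(1-z)p\precsim(1-z)q$. Partial isometries $w_n$ with pairwise
  orthogonal supports and pairwise orthogonal images can be added: there
  is a partial isometry $w$ with $ww_n^\dag w_n=w_n$, whose support and
  image are the joins of those of the $w_n$.

\item $A$ is the direct sum of a finite and a properly infinite algebra.
  In a properly infinite algebra, $1$ is the join of an orthogonal
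  sequence of projections equivalent to $1$, and hence also a sum of $n$
  such projections, for each $n\geq1$.

\item A finite algebra is a product of an algebra of type
  $\mathrm{II}_1$ and algebras of type $\mathrm{I}_k$, for $k\geq1$. It
  has a centre-valued dimension function $d$. This function is additive
  on orthogonal pairs and fixes central projections. It satisfies
  $d(p\vee q)\leq d(p)+d(q)$, and $d(p)\leq d(q)$ iff $p\precsim q$.
  Equivalent projections in a finite algebra are unitarily equivalent.
\end{enumerate}

\noindent Everywhere except in Subsection~\ref{FiniteSubsec} we also
allow $A$ to be the algebra of bounded operators on a real Hilbert
space, for which (A1)--(A4) are familiar.

\subsection{The dagger Karoubi envelope}

The multiplicative monoid of $A$ is a Foulis semigroup, in which $[x]$
is the complement of the support of $x$. By~\cite[Section~4]{Jacobs10}
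its dagger Karoubi envelope $\dagKaroubi{A}$ is a dagger kernel
category. The objects are the projections of $A$, and a map
$f\colon e\to e'$ is an element of $e'Ae$. Thus a dagger mono
$s\colon e\to e'$ is a partial isometry with $s^\dag s=e$, whose effect
$\effect{s}=ss^\dag$ lies below $e'$. In particular $e$ itself is a
dagger mono $e\to1$. Two dagger monos $s,t$ with the same codomain are
called \emph{orthogonal} if $s^\dag t=0$, that is, if their images are
orthogonal.

Via effects, the lattice $\KSub(e)$ of kernels of $e$ is the downset
$\downset e$ of projections. The direct image $\exists_f(q)$ is the
image of $fq$. For a dagger mono $s$ this gives
$\exists_s(q)=sqs^\dag$. For a projection $p$ it gives the and-then
connective
\[ k\andthen p\;=\;\exists_p(k)\;=\;p\wedge(p^\perp\vee k), \]
which we shall use to cut projections into manageable pieces.

\begin{lem}\label{AndThenLem}
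For projections $h,k,p$ one has:
\begin{enumerate}[(1)]
\item $k\andthen p\leq p$, and $p-(k\andthen p)$ is orthogonal to $k$;
\item $h$ is orthogonal to $k\andthen p$ iff $hpk=0$;
\item $k\andthen p\precsim k$.
\end{enumerate}
\end{lem}

\begin{proof}
The image $l=k\andthen p$ of $pk$ is the least projection with $lpk=pk$.
Hence $l\leq p$ and $(p-l)k=(p-l)pk=0$. Point~(2) holds because $l$ and
$pk$ have the same left annihilator. By~(A2), $l$ is equivalent to the
support of $pk$, which lies below $k$.
\end{proof}

\subsection{Measures}

Let $\Herm(e)$ be the additive group of self-adjoint maps $e\to e$, and
let $[0,e]\subseteq\Herm(e)$ be the set of $a$ with $0\leq a\leq e$.
Throughout, $G$ is an abelian group.

\begin{defi}\label{MeasureDef}
A \emph{measure} on an object $e$ is a function
$\mu\colon\KSub(e)\to G$ with $\mu(p+q)=\mu(p)+\mu(q)$ whenever $pq=0$.
A measure on $A$ is a measure on the object~$1$.
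\begin{enumerate}[(1)]
\item The measure $\mu$ is \emph{linear} if it extends to a group
  homomorphism $\Herm(e)\to G$.
\item It is \emph{bounded} if $G=\RR$ and $\|\mu\|=\sup_p|\mu(p)|$ is
  finite, and \emph{boundedly linear} if it extends to a bounded
  $\RR$-linear functional on $\Herm(e)$.
\item Its \emph{restriction} along a dagger mono $s\colon c\to e$ is the
  measure $\mu_s=\mu\circ\exists_s$ on~$c$.
\end{enumerate}
\end{defi}

By~(A1), a bounded linear extension of $\mu$ is unique, and has norm at
most $2\|\mu\|$. The next lemma is well known.

\begin{lem}\label{EffectLem}
Let $\gamma\colon[0,e]\to G$ satisfy $\gamma(a+b)=\gamma(a)+\gamma(b)$
whenever $a,b,a+b\in[0,e]$. Then $\gamma$ extends to a homomorphism on
$\Herm(e)$. If $\gamma$ is real-valued and bounded, this extension is a
bounded linear functional.
\end{lem}

\begin{proof}
For $a\geq0$ take the value $n\gamma(a/n)$, with $n\geq\|a\|$ a positive
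integer. It does not depend on $n$, since
$n\gamma(a/n)=nm\gamma(a/nm)$. This gives an additive map on the
positive cone, which extends to differences. An additive real function
that is bounded on the unit ball is $\mathbb{Q}$-linear and continuous,
and hence $\RR$-linear.
\end{proof}

\section{Measures and dagger monos}\label{MonoSec}

In this section $\mu$ is an arbitrary measure on $A$. We start with the
identity on which everything else rests.

\begin{lem}\label{ExchangeLem}
Let $x,y\in\Herm(c)$ satisfy $x^2+y^2=c$. For orthogonal dagger monos
$s,t\colon c\to1$ put
\[ D(s,t)\;=\;\mu\big(\effect{sx+ty}\big)+\mu\big(\effect{sx-ty}\big). \]
If $s,s',t,t'\colon c\to1$ are pairwise orthogonal dagger monos, then
\[ D(s,t)-D(s',t)\;=\;D(s,t')-D(s',t'). \]
\end{lem}

\begin{proof}
The maps $sx\pm ty$ are dagger monos because $x^2+y^2=c$, so $D$ is well
defined. Consider the four pairwise orthogonal dagger monos
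$s_\pm=(s\pm s')/\sqrt2$ and $t_\pm=(t\pm t')/\sqrt2$. For
$\varepsilon=\pm1$ the dagger monos $w=sx+\varepsilon ty$ and
$w'=s'x+\varepsilon t'y$ are orthogonal. So are $(w+w')/\sqrt2$ and
$(w-w')/\sqrt2$, and their effects have the same sum as those of $w$ and
$w'$. Explicitly,
\[ \effect{sx+\varepsilon ty}+\effect{s'x+\varepsilon t'y}
   \;=\;\effect{s_+x+\varepsilon t_+y}+\effect{s_-x+\varepsilon t_-y}, \]
with orthogonal sums on both sides. Applying $\mu$ and summing over
$\varepsilon$ yields
\[ D(s,t)+D(s',t')\;=\;D(s_+,t_+)+D(s_-,t_-). \]
Interchanging $t$ and $t'$ fixes $t_+$ and changes the sign of $t_-$.
This does not affect the right-hand side. Hence
$D(s,t)+D(s',t')=D(s,t')+D(s',t)$.
\end{proof}

The next two lemmas relate projections $p\leq e+r$ to their corners
$epe$. They are versions of the two subspace theorem and the dilation of
Halmos~\cite{Halmos69,Halmos50}.

\begin{lem}\label{NormalFormLem}
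Let $e,r$ be orthogonal projections and $a\in[0,e]$. There are
orthogonal projections $c_0,c_1\leq e$, and $x,y\in\Herm(c_0)$ with
$x^2+y^2=c_0$, such that each projection $p\leq e+r$ with $epe=a$ is an
orthogonal sum
\[ p\;=\;c_1+\effect{x+ty}+p', \]
for some dagger mono $t\colon c_0\to r$ and some projection $p'\leq r$.
\end{lem}

\begin{proof}
Let $c$ be the support of $a$, so that $a\leq c\leq e$, and let $c_0$ be
the support of $c-a$. Put
\[ c_1=c-c_0,\qquad x=\sqrt a\,c_0,\qquad y=\sqrt{c-a}. \]
The projections $c_0,c_1$ commute with $a$, and $ac_1=c_1$. Thus
$x^2+y^2=ac_0+c-a=c_0$.

Now let $p\leq e+r$ satisfy $epe=a$. By Lemma~\ref{AndThenLem} the
projection $p'=p-(e\andthen p)$ is orthogonal to $e$, so $p'\leq r$.
Since $(pe)^\dag(pe)=a$, the polar decomposition of $pe$ has the form
$pe=w\sqrt a$, with $w^\dag w=c$ and $\effect{w}=e\andthen p$. From
$ew\sqrt a=a$ we get $(ew-\sqrt a)\sqrt a=0$, hence
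$(ew-\sqrt a)c=0$, and so $ew=\sqrt a$. Because $w=ew+rw$ it follows that
$(rw)^\dag(rw)=c-a$. A second polar decomposition gives $rw=ty$, for a
dagger mono $t\colon c_0\to r$.

We now have $w=\sqrt a+ty$, so that $wc_1=c_1$ and $wc_0=x+ty$.
Therefore $e\andthen p=wcw^\dag$ is the orthogonal sum of $c_1$ and
$\effect{x+ty}$.
\end{proof}

\begin{lem}\label{DilationLem}
Let $v,v'\colon e\to1$ be dagger monos such that $e,v,v'$ are pairwise
orthogonal, and put $r=\effect{v}+\effect{v'}$. If $a,b,a+b\in[0,e]$,
then there are orthogonal projections $p,q\leq e+r$ with $epe=a$ and
$eqe=b$.
\end{lem}

\begin{proof}
The map $f=\sqrt a\,v^\dag+\sqrt b\,v'^\dag\colon r\to e$ satisfies
$ff^\dag=a+b\leq e$, and thus $f^\dag f\leq r$. Hence
$w=f+\sqrt{r-f^\dag f}$ is a dagger mono $r\to e+r$, with $ew=f$. Take
$p=\effect{wv}$ and $q=\effect{wv'}$. These are orthogonal, and
$epe=(fv)(fv)^\dag=a$ and $eqe=(fv')(fv')^\dag=b$.
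\end{proof}

\begin{thm}\label{TransportThm}
Let $s_1,\ldots,s_5\colon e\to1$ be pairwise orthogonal dagger monos in
$\dagKaroubi{A}$. For each measure $\mu$ on $A$, the measure
$\mu_{s_1}-\mu_{s_2}$ on $e$ is linear. If $\mu$ is bounded, this
difference is boundedly linear.
\end{thm}

\begin{proof}
Replacing $e$ by the isomorphic object $\effect{s_1}$, we may assume that
$s_1$ is the inclusion $e\colon e\to1$. Put
$r=\effect{s_3}+\effect{s_4}$. The four maps $e\pm r$ and $s_2\pm r$ are
dagger monos $e+r\to1$. Hence we have a measure on the object $e+r$,
\[ \delta\;=\;\mu_{e+r}+\mu_{e-r}-\mu_{s_2+r}-\mu_{s_2-r}. \]
We proceed in three steps.
\begin{enumerate}[(a)]
\item The value $\delta(p)$ depends only on $a=epe$.

  Write $p=c_1+\effect{x+ty}+p'$ as in Lemma~\ref{NormalFormLem}, where
  $c_0,c_1,x,y$ depend only on $a$. The four direct images of $p'\leq r$
  are all equal to $p'$, so $\delta(p')=0$. Further,
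  $(e\pm r)(x+ty)=x\pm ty$ and $(s_2\pm r)(x+ty)=s_2x\pm ty$. In the
  notation of Lemma~\ref{ExchangeLem}, for the object $c_0$, we get
  \begin{align*}
  \delta(p) &= \delta(c_1)+D(c_0,t)-D(s_2c_0,t)\\
            &= \delta(c_1)+D(c_0,s_5c_0)-D(s_2c_0,s_5c_0).
  \end{align*}
  That lemma applies because the images of $c_0$, $s_2c_0$, $t$,
  $s_5c_0$ lie below the pairwise orthogonal projections $e$,
  $\effect{s_2}$, $r$, $\effect{s_5}$. The last expression no longer
  involves $t$ or $p'$.

\item There is a homomorphism $\gamma\colon\Herm(e)\to G$ with
  $\delta(p)=\gamma(epe)$.

  By Lemma~\ref{DilationLem} each $a\in[0,e]$ is of the form $epe$, so
  that~(a) defines $\gamma$ on $[0,e]$. If $a,b,a+b\in[0,e]$, choose
  $p,q$ as in that lemma. Then
  \[ \gamma(a+b)=\delta(p+q)=\delta(p)+\delta(q)=\gamma(a)+\gamma(b). \]
  Hence $\gamma$ extends by Lemma~\ref{EffectLem}. If $\mu$ is bounded,
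  then $|\gamma|\leq4\|\mu\|$ on $[0,e]$, and the extension is a bounded
  linear functional.

\item For each projection $q\leq e$ one has
  $\mu_{s_1}(q)-\mu_{s_2}(q)=\gamma(q/2)$.

  Take $p=\effect{(q+s_3q)/\sqrt2}$, so that $epe=q/2$. For $i=1,2$ the
  direct images of $p$ along $s_i\pm r$ are
  $\effect{(s_iq\pm s_3q)/\sqrt2}$. These two projections are
  orthogonal, with sum $\effect{s_iq}+\effect{s_3q}$. Therefore
  \[ \gamma(q/2)=\delta(p)
     =\big(\mu_{s_1}(q)+\mu_{s_3}(q)\big)
      -\big(\mu_{s_2}(q)+\mu_{s_3}(q)\big). \]
\end{enumerate}
Thus $a\mapsto\gamma(a/2)$ is the required extension.
\end{proof}

\subsection{Finite-dimensional Hilbert spaces}

A first consequence is a group-valued Kochen--Specker theorem. For
$G=\mathbb{Z}/2\mathbb{Z}$ it is due to Navara and
Pt\'ak~\cite{NavaraP04}, and for this group it has since been extended
down to dimension three~\cite{VoracekN21}. We know of no earlier bound
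on the dimension that is independent of the group.

\begin{cor}\label{KochenSpeckerCor}
Let $H$ be a real or complex Hilbert space of finite dimension at least
five, and assume that $G$ has no non-zero divisible subgroup; for
instance, $G$ is finitely generated. Then each $G$-valued measure on the
projections of $H$ has the form $p\mapsto\mathrm{rank}(p)\cdot g$, for
some $g\in G$.
\end{cor}

\begin{proof}
If $e$ has rank one then $\Herm(e)\cong\RR$ is divisible, so each
homomorphism $\Herm(e)\to G$ is zero. By Theorem~\ref{TransportThm},
orthogonal projections of rank one thus have the same measure. Any two
projections of rank one are both orthogonal to a third.
\end{proof}

Theorem~\ref{TransportThm} only concerns differences. In finite
dimension a real measure need not itself be linear, as an algebraic
version of the first Chern form shows.

\begin{exa}\label{CurvatureEx}
Choose algebraically independent reals $x,y$ with $x^2+y^2<1$. Extend the
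derivations $\partial/\partial x$ and $\partial/\partial y$ of
$\mathbb{Q}(x,y)$ to derivations $\partial_1,\partial_2$ of $\RR$, and
then to $\CC$ and entrywise to complex matrices. These extensions commute
with $\dag$. For a projection $p\in M_n(\CC)$, where $n\geq2$, write
$p=VV^\dag$ with $V^\dag V=1$, and put
\[ \mu(p)\;=\;\mathrm{Im}\,\tr\big((\partial_1V)^\dag\,\partial_2V\big). \]
Since $(1-p)\partial_jV=(1-p)(\partial_jp)V$, the trace equals
\[ \tr\big(p(\partial_1p)(1-p)(\partial_2p)\big)
   +\tr\big((V^\dag\partial_1V)^\dag(V^\dag\partial_2V)\big). \]
The second term is real, because the matrices $V^\dag\partial_jV$ are
skew-adjoint. Hence $\mu(p)$ does not depend on the choice of $V$. It is
a sum of terms, one for each column of $V$, so $\mu$ is a measure.

For $|z|<1$ let $p_z$ be the projection onto the vector
$(\sqrt{1-|z|^2},z,0,\ldots,0)$. The matrix $p_z+p_{-z}$ depends only on
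$|z|$. However, $\mu(p_z)+\mu(p_{-z})$ is $2$ for $z=x+iy$, and is $0$
for real $z$. So $\mu$ is not linear.
\end{exa}

\section{Measures and self-adjoint elements}\label{GleasonSec}

Theorem~\ref{TransportThm} applies only to objects that leave enough
room in $1$. We first explain how linearity on such objects passes to
the whole algebra, and then treat the properly infinite and the finite
case in turn.

\subsection{From corners to the whole algebra}

\begin{lem}\label{GlueLem}
Let $\mu$ be a measure on $A$, let $1=e_1+\cdots+e_n$ be an orthogonal
sum of projections, and write $e_{ij}=e_i\vee e_j$. Suppose that
$\mathcal S$ is a set of projections, each commuting with all $e_i$,
such that:
\begin{enumerate}[(1)]
\item $e_{ij}\in\mathcal S$ and $ge_{ij}\in\mathcal S$, for all $i,j$
  and all $g\in\mathcal S$;
\item each projection is a finite orthogonal sum of projections that
  each lie below a member of $\mathcal S$;
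\item for $g\in\mathcal S$ there are homomorphisms
  $\nu_g\colon\Herm(g)\to G$ extending $\mu_g$, such that $\nu_g$
  extends $\nu_{g'}$ whenever $g'\leq g$.
\end{enumerate}
Then $\mu$ is linear. It is boundedly linear if the $\nu_g$ are bounded
linear functionals.
\end{lem}

\begin{proof}
For self-adjoint $a$ put $a_{ii}=e_iae_i$, and
$a_{ij}=e_iae_j+e_jae_i$ for $i<j$. Define
$\nu(a)=\sum_{i\leq j}\nu_{e_{ij}}(a_{ij})$. This is a homomorphism, and
it is a bounded linear functional if the $\nu_{e_{ij}}$ are. Let
$g\in\mathcal S$ and $a\in\Herm(g)$. Then $a_{ij}\in\Herm(ge_{ij})$, and
$ge_{ij}\in\mathcal S$ lies below both $e_{ij}$ and $g$. Hence
$\nu_{e_{ij}}(a_{ij})=\nu_g(a_{ij})$, and so $\nu(a)=\nu_g(a)$. Thus
$\nu$ agrees with $\mu$ below each member of $\mathcal S$, and by~(2) on
all projections.
\end{proof}

\subsection{The properly infinite case}

In this subsection $A$ is properly infinite. Here a measure can be
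written, locally, as a difference of two of its own restrictions. The
second point of the next lemma is classical for operators on a Hilbert
space, see \textit{e.g.}~\cite{PearcyT67}.

\begin{lem}\label{SwindleLem}
Let $g$ be a projection with $1-g\sim1$.
\begin{enumerate}[(1)]
\item For each measure $\mu$ on $A$ the restriction $\mu_g$ is linear,
  and it is boundedly linear if $\mu$ is bounded.
\item Each element of $\Herm(g)$ is an integer combination of
  projections of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $1-g=f+f'$ with $f\sim f'\sim1$. By~(A4) there are pairwise
orthogonal dagger monos $s_0,s_1,\ldots\colon g\to1$ with $s_0=g$ and
$\effect{s_n}\leq f$ for $n\geq1$. Put $\hat g=\bigvee_n\effect{s_n}$.
Adding the partial isometries $s_{n+1}s_n^\dag$ yields a dagger mono
$t\colon\hat g\to\hat g$ with $ts_n=s_{n+1}$ and $\effect{t}=\hat g-g$.
Choose also four pairwise orthogonal dagger monos
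$u_1,\ldots,u_4\colon\hat g\to1$ with images below $f'$. They are
orthogonal to both $\hat g$ and $t$.

For each $x\in gAg$ there is precisely one $\hat x\in\hat gA\hat g$ with
$\hat xs_n=s_nx$ for all $n$. Uniqueness follows from~(A1). For unitary
$x$ one obtains $\hat x$ by adding the partial isometries
$s_nxs_n^\dag$, and a general $x$ is a linear combination of unitaries.
(On a real Hilbert space, take the block diagonal operator.) By
uniqueness $x\mapsto\hat x$ is linear and multiplicative. It preserves
$\dag$, as one sees on unitaries or block diagonal operators. Hence it
is positive and contractive. Moreover,
\begin{equation}\label{SwindleEqn}
\hat x\;=\;x+t\hat xt^\dag,
\end{equation}
since both sides have the same product with each $s_n$.

For~(1) we apply Theorem~\ref{TransportThm} twice, to
$\hat g,u_1,\ldots,u_4$ and to $t,u_1,\ldots,u_4$. Both
$\mu_{\hat g}-\mu_{u_1}$ and $\mu_t-\mu_{u_1}$ are linear, so that
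$\mu_{\hat g}-\mu_t$ extends to a homomorphism $\beta$ on
$\Herm(\hat g)$. For a projection $q\leq g$,
equation~\eqref{SwindleEqn} expresses the projection $\hat q$ as an
orthogonal sum. Hence
\[ \mu(q)\;=\;\mu(\hat q)-\mu(t\hat qt^\dag)\;=\;\beta(\hat q). \]
Thus $a\mapsto\beta(\hat a)$ extends $\mu_g$. If $\mu$ is bounded, we can
take for $\beta$ a bounded linear functional.

For~(2) let $a\in[0,g]$, and put $x=\sqrt{\hat a}$ and
$y=\sqrt{\hat g-\hat a}$. For $s=\hat g$ and for $s=t$ the element
\[ \effect{sx+u_1y}+\effect{sx-u_1y}\;=\;2s\hat as^\dag+2u_1y^2u_1^\dag \]
is a sum of two projections. By~\eqref{SwindleEqn} the difference of
these two elements is $2a$. Finally, the elements $2a$ with $a\in[0,g]$
generate the group $\Herm(g)$.
\end{proof}

We need one more fact about properly infinite algebras.

\begin{lem}\label{HalvingLem}
Let $e\sim1$ and $a\in\Herm(e)$. Then $e$ is an orthogonal sum $h+h'$ of
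projections $h\sim h'\sim1$ that commute with $a$.
\end{lem}

\begin{proof}
Write $e=f+f'$ with $f\sim f'\sim1$, so that $eAe\cong M_2(fAf)$. Heunen
and Reyes~\cite{HeunenR13} have proved that each normal matrix over an
AW*-algebra is unitarily equivalent to a diagonal one. So $uau^\dag$
commutes with $f$, for some unitary $u\in eAe$, and we take
$h=u^\dag fu$.

For a real Hilbert space we argue directly. If the range of $e$ is not
separable, it is an orthogonal sum of uncountably many non-zero
separable invariant subspaces of $a$, and we divide these into two
families of equal cardinality. If it is separable, then $a$ has either an
infinite-dimensional eigenspace or an infinite spectrum. In both cases
there is an orthogonal sequence of non-zero projections below $e$ that
commute with $a$. Let $h$ be the sum of every second one.
\end{proof}

\begin{thm}\label{InfiniteThm}
Let $A$ be a properly infinite AW*-algebra, or the algebra of bounded
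operators on an infinite-dimensional real Hilbert space. Each measure
$\mu$ on $A$, with values in any abelian group $G$, extends to a unique
group homomorphism $\Herm(1)\to G$. If $\mu$ is bounded, this extension
is a bounded linear functional.
\end{thm}

\begin{proof}
Write $1=e_1+e_2+e_3$ with each $e_i\sim1$, and let
$e_{ij}=e_i\vee e_j$. Then $1-e_{ij}\sim1$, and $\Herm(1)$ is the sum of
the subgroups $\Herm(e_{ij})$. By Lemma~\ref{SwindleLem}(2) the group
$\Herm(1)$ is generated by projections, which proves uniqueness. For
$g\sim1$ we have $gAg\cong A$, so $\Herm(g)$ is likewise generated by
the projections below $g$.

For existence we use Lemma~\ref{GlueLem}. Let $\mathcal S$ consist of
the projections $g$ that commute with $e_1,e_2,e_3$, satisfy $1-g\sim1$,
and are such that each $ge_i$ is either $0$ or equivalent to~$1$.
Condition~(1) of that lemma holds, because a projection above one that is
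equivalent to $1$ is itself equivalent to $1$.
Lemma~\ref{SwindleLem}(1) provides the extensions $\nu_g$. They are
compatible, as required in condition~(3), since each non-zero
$g'\in\mathcal S$ is equivalent to $1$, so that a homomorphism on
$\Herm(g')$ is determined by its values on projections.

It remains to check condition~(2). Given a projection $p$, apply
Lemma~\ref{HalvingLem} to $e_1pe_1$. We obtain $e_1=h+h'$ with
$h\sim h'\sim1$ and $h'ph=0$. By Lemma~\ref{AndThenLem},
\[ h\andthen p\;\leq\;1-h'
   \qquad\mbox{and}\qquad
   p-(h\andthen p)\;\leq\;1-h. \]
Both $1-h'=h+e_2+e_3$ and $1-h=h'+e_2+e_3$ belong to $\mathcal S$. The
last claim follows from the corresponding claims in
Lemmas~\ref{SwindleLem} and~\ref{GlueLem}.
\end{proof}

The universal group of an orthomodular lattice is, by definition, the
target of a measure through which each group-valued measure factors via
a unique homomorphism. So the theorem can be rephrased as follows.

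\begin{cor}\label{UniversalCor}
For $A$ as in Theorem~\ref{InfiniteThm}, the universal group of the
projection lattice of $A$ is the additive group of self-adjoint elements
of $A$. \qed
\end{cor}

This group is a real vector space. Thus it is divisible, which for
Hilbert spaces is the theorem of~\cite{HardingJS05}, and it is also
torsion-free.

\subsection{The finite case}\label{FiniteSubsec}

From now on $A$ is a complex AW*-algebra and measures are bounded. For a
unitary $u\in A$ we write $(u\cdot\mu)(p)=\mu(u^\dag pu)$, and similarly
for functionals. Call a finite algebra \emph{large} if it has no summand
of type $\mathrm{I}_k$ with $k<100$.

\begin{prop}\label{CocycleProp}
Let $A$ be finite and large, and let $\mu$ be a bounded measure on $A$.
For each unitary $u$, the measure $u\cdot\mu-\mu$ is boundedly linear.
\end{prop}

\begin{proof}
First let $g$ be a projection with $d(g)\leq\frac15$, and consider the
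dagger monos $g$ and $s=u^\dag g$ from $g$ to $1$. The complement of
$g\vee\effect{s}$ has dimension at least $d(g)$. Hence there is a dagger
mono $s'\colon g\to1$ orthogonal to both. Since $5d(g)\leq1$, each of
the pairs $g,s'$ and $s,s'$ extends to five pairwise orthogonal dagger
monos. Two applications of Theorem~\ref{TransportThm} show that
$\mu_s-\mu_g$, which is the restriction of $u\cdot\mu-\mu$ to $g$, is
boundedly linear.

Next we note that, for $N\leq100$, each projection is an orthogonal sum
of $2N$ projections of dimension at most $1/N$. In the summand of type
$\mathrm{II}_1$ we divide it into $2N$ equivalent parts. In a summand of
type $\mathrm{I}_k$ it is a sum of $k$ abelian projections, possibly
zero, each of dimension at most $1/k$. We distribute these over $2N$
groups of at most $\lceil k/2N\rceil$ members, and this number is at
most $k/N$ because $k\geq N$. Taking joins over the summands gives the
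required decomposition.

With $N=10$ we get $1=e_1+\cdots+e_{20}$, where $d(e_i)\leq\frac1{10}$.
We apply Lemma~\ref{GlueLem} to $u\cdot\mu-\mu$ and to the set
$\mathcal S$ of projections $g$ that commute with all $e_i$ and have
$d(g)\leq\frac15$. Condition~(1) is clear. Condition~(3) holds by the
first paragraph and the uniqueness of bounded linear extensions. For
condition~(2) it suffices, by the case $N=100$, to consider a projection
$p$ with $d(p)\leq\frac1{100}$. Put $g=\sum_i(p\andthen e_i)$. Then $g$
commutes with each $e_i$, and $gp=\sum_ie_ip=p$. By
Lemma~\ref{AndThenLem}(3) we have $d(g)\leq20\,d(p)\leq\frac15$. Hence
$p\leq g\in\mathcal S$.
\end{proof}

Invariant measures are easy to describe. We write $Z$ for the
self-adjoint part of the centre of a finite algebra.

\begin{lem}\label{InvariantLem}
Let $A$ be finite, and let $\tau$ be a bounded measure with
$u\cdot\tau=\tau$ for all unitaries $u$. Then $\tau=\psi\circ d$ for a
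bounded linear functional $\psi$ on $Z$.
\end{lem}

\begin{proof}
The central projections are the clopen sets of the spectrum of the
centre. Integration against $\tau$ thus gives a bounded linear functional
$\psi$ on $Z$ that agrees with $\tau$ on these projections. The bounded
measure $\rho=\tau-\psi\circ d$ vanishes on central projections, and
takes equal values on equivalent projections by~(A5).

Given projections $p,q$, use~(A3) to find a central projection $z$ and
projections $p_1,p_2$ with
\[ z(1-q)\sim p_1\leq zp
   \qquad\mbox{and}\qquad
   (1-z)p\sim p_2\leq(1-z)(1-q). \]
Then $r=(zp-p_1)+p_2+(1-z)q$ is a projection, and
\[ \rho(p)+\rho(q)\;=\;\rho(r)+\rho(z(1-q))+\rho(zq)
   \;=\;\rho(r)+\rho(z)\;=\;\rho(r). \]
So the values of $\rho$ form a bounded set of reals that is closed under
addition. Hence $\rho=0$.
\end{proof}

We shall use two further results from the literature.
\begin{enumerate}[$\bullet$]
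\item For a non-empty bounded subset of an $L$-embedded Banach space,
  there is a point fixed by all isometries of the space that preserve
  the subset~\cite[Theorem~A]{BaderGM12}. Preduals of von Neumann
  algebras are $L$-embedded~\cite[Chapter~IV]{HarmandWW93}. In
  particular this applies to the dual $A^*$ of a C*-algebra.

\item On an AW*-algebra of type $\mathrm{I}_k$, with $3\leq k<\infty$,
  each bounded measure is boundedly linear~\cite{Hamhalter15}. We need
  this only for $k<100$.
\end{enumerate}

\noindent For an arbitrary AW*-algebra, let $d(p)\in Z$ now denote the
dimension of the component of $p$ in the finite summand, where $Z$
refers to the centre of that summand.

\begin{thm}\label{BoundedThm}
Let $A$ be an AW*-algebra without summand of type $\mathrm{I}_2$. The
bounded measures on $A$ are precisely the functions
\[ p\;\longmapsto\;\nu(p)+\psi(d(p)), \]
where $\nu$ and $\psi$ are bounded linear functionals on $\Herm(1)$ and
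on $Z$, respectively.
\end{thm}

\begin{proof}
Each such function is a bounded measure. Conversely, $A$ is a finite
direct sum of a properly infinite algebra, algebras of type
$\mathrm{I}_k$ with $k<100$ and $k\neq2$, and a large finite algebra. A
bounded measure $\mu$ is the sum of its components, so we can treat
these summands separately. We can take $\psi=0$ on the properly infinite
summand by Theorem~\ref{InfiniteThm}, on the abelian summand by
integration, and on the summands with $3\leq k<100$ by Hamhalter's
theorem.

So let $A$ be finite and large. By Proposition~\ref{CocycleProp} there
is, for each unitary $u$, a unique hermitian functional $c(u)\in A^*$
that extends $u\cdot\mu-\mu$. It satisfies $\|c(u)\|\leq4\|\mu\|$, and
$c(uv)=u\cdot c(v)+c(u)$ by uniqueness. Hence the affine isometries
$\varphi\mapsto u\cdot\varphi+c(u)$ of $A^*$ all preserve the bounded
set of functionals $c(v)$. Let $\varphi$ be a common fixed point. On
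projections we then have
\[ u\cdot(\mu+\varphi)\;=\;\mu+\varphi, \]
for all unitaries $u$. Put $\nu=-\mathrm{Re}\,\varphi$ on $\Herm(1)$.
Then $\mu-\nu$ is an invariant bounded measure, and
Lemma~\ref{InvariantLem} applies.
\end{proof}

\begin{cor}\label{MackeyGleasonCor}
Let $A$ be an AW*-algebra without summand of type $\mathrm{I}_2$. All
bounded measures on $A$ are boundedly linear if and only if $d$ extends
to a bounded linear map $\Herm(1)\to Z$.
\end{cor}

\begin{proof}
The (if)-part follows from Theorem~\ref{BoundedThm}. Conversely, assume
that for each functional $\psi$ on $Z$ of norm at most $1$ the measure
$\psi\circ d$ is boundedly linear. Its extension has norm at most $2$.
Taking the supremum over $\psi$ gives
\[ \textstyle\big\|\sum_i\lambda_i\,d(p_i)\big\|
   \;\leq\;2\,\big\|\sum_i\lambda_i\,p_i\big\| \]
for real $\lambda_i$ and projections $p_i$. So $d$ extends to the linear
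span of the projections, and by continuity to its closure $\Herm(1)$.
\end{proof}

In a von Neumann algebra $d$ is the restriction of the centre-valued
trace. The theorem of Bunce and Wright for real measures thus appears as
a special case.

\section{Conclusions}\label{ConclusionSec}

In the dagger Karoubi envelope of an AW*-algebra a measure has many
restrictions to the same object. Provided there is enough room, these
restrictions agree up to an additive map on operators, for purely
algebraic reasons. In the properly infinite case this already forces
linearity, whatever the group of values. In the finite case it leaves,
for bounded measures, only the dimension.

We end with three questions that our arguments do not answer.
\begin{enumerate}[$\bullet$]
\item Does Theorem~\ref{InfiniteThm} hold for von Neumann algebras of
  type $\mathrm{II}_1$? No swindle is available there, and the fixed
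  point argument that replaces it needs a bound.

\item What is the universal group of the projection lattice of
  $M_n(\CC)$? By Example~\ref{CurvatureEx} its canonical map to the
  self-adjoint matrices has a non-zero kernel. The example suggests a
  description in terms of K\"ahler differentials.

\item Does Corollary~\ref{KochenSpeckerCor} hold in dimensions three and
  four, for all groups without non-zero divisible subgroups?
\end{enumerate}

\end{document}
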